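\documentclass[11pt, letterpaper, reqno]{article}
\usepackage{times}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}[section]
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{CLA}[THM]{\textbf{Claim}}
\newtheorem{CON}[THM]{\textbf{Conjecture}}
\newtheorem{OBV}[THM]{\textbf{Observation}}
\newtheorem*{THM1}{\textbf{Theorem 1.3}}
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hl}[1]{\medskip\noindent{\bf \underline{#1}.}\quad}
\newcommand{\step}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}
\title{The Equitable Total Coloring Conjecture\\ for graphs with linear maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
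\maketitle

\emph{\textbf{Abstract}.}
A total coloring of a graph $G$ colors its vertices and edges so that adjacent or incident elements get different colors. It is equitable if the sizes of any two color classes differ by at most one. In 1994, Fu conjectured that $G$ has an equitable total $k$-coloring for every $k\ge \max\{\chi''(G),\Delta(G)+2\}$, where $\chi''(G)$ is the total chromatic number. We prove the conjecture for all large graphs whose maximum degree is linear in the order: for every $\ve>0$ there exists $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\Delta(G)\ge \ve n$ has an equitable total $k$-coloring for every $k\ge \Delta(G)+2$. No condition on the minimum degree is needed, and $\Delta(G)+2$ is best possible. The conjecture was previously known for special families, such as trees, subcubic graphs, and graphs with $\Delta(G)\ge |V(G)|-2$. Our theorem also confirms, for the same graphs, a conjecture of Wang from 2002 on the equitable total chromatic number.

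\section{Introduction}

All graphs in this paper are finite and simple. For a positive integer $k$, let $[k]=\{1,\ldots,k\}$. The \emph{elements} of a graph $G$ are its vertices and edges. A \emph{total $k$-coloring} of $G$ gives each element a color from $[k]$ so that adjacent vertices, adjacent edges, and an edge and either of its ends get different colors. The least $k$ for which such a coloring exists is the \emph{total chromatic number} $\chi''(G)$. A total $k$-coloring is \emph{equitable} if the numbers of elements in any two of the $k$ color classes differ by at most one.

Clearly $\chi''(G)\ge \Delta(G)+1$. In the 1960s, Behzad~\cite{Behzad} and Vizing~\cite{Vizing68} independently proposed that one more color is always enough.

\begin{CON}[Total Coloring Conjecture]\label{con:tcc}
Every graph $G$ satisfies $\chi''(G)\le \Delta(G)+2$.
\end{CON}

For graphs of order $n$, Hilton and Hind~\cite{HH} proved Conjecture~\ref{con:tcc} when $\Delta(G)\ge \frac34 n$. For large $n$, it was proved for regular graphs of degree at least $(\frac12+\ve)n$ by Dalal, McDonald and Shan~\cite{DMS}, for minimum degree at least $(\frac12+\ve)n$ by Henderschedt, McDonald and Shan~\cite{HMS}, and for $\Delta(G)\ge\frac12(n-1)$ by Chen, Folz and Shan~\cite{CFS-conf}. Very recently, Chen, Folz and Shan~\cite{CFS-total} proved it for all graphs of sufficiently large maximum degree.

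These results do not address the sizes of the color classes. For edge colorings the sizes can be adjusted afterwards: by exchanging colors along two-colored paths, any edge $k$-coloring can be made equitable~\cite{McD}. This fails for total colorings. Fu~\cite{Fu} found infinitely many graphs $G$ that have a total $(\Delta(G)+1)$-coloring but no equitable one, and he conjectured that this cannot happen with more colors.

\begin{CON}[Equitable Total Coloring Conjecture]\label{con:etcc}
Every graph $G$ has an equitable total $k$-coloring for each $k\ge \max\{\chi''(G),\Delta(G)+2\}$.
\end{CON}

Each element of $G$ is adjacent to or incident with at most $2\Delta(G)$ others, so the Hajnal--Szemer\'edi Theorem~\cite{HS} gives an equitable total $k$-coloring for every $k>2\Delta(G)$. Conjecture~\ref{con:etcc} asks for about half as many colors. Fu~\cite{Fu} verified it for trees, complete bipartite graphs, complete multipartite graphs of odd order, certain split graphs, and graphs with $\Delta(G)\ge |V(G)|-2$. It holds for subcubic graphs by results of Wang~\cite{Wang} and of Gui, Wang, Wang and Zhang~\cite{GWWZ}. For further special families and a list version, see~\cite{KMP}. We prove the following result.

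\begin{THM}\label{thm:1}
For every $0<\ve<1$ there exists $n_0\in\mathbb N$ with the following property. If $G$ is a graph on $n\ge n_0$ vertices and $k\ge\max\{\Delta(G)+2,\ve n\}$ is an integer, then $G$ has an equitable total $k$-coloring. In particular, Conjecture~\ref{con:etcc} holds for every graph $G$ on $n\ge n_0$ vertices with $\Delta(G)\ge \ve n$.
\end{THM}

The \emph{equitable total chromatic number} $\chi''_e(G)$ is the least $k$ for which $G$ has an equitable total $k$-coloring. Wang~\cite{Wang} conjectured that $\chi_e''(G)\le\Delta(G)+2$ for every graph $G$. Theorem~\ref{thm:1} confirms this in the same range.

\begin{THM}\label{thm:2}
For every $0<\ve<1$ there exists $n_0\in\mathbb N$ such that every graph $G$ on $n\ge n_0$ vertices with $\Delta(G)\ge\ve n$ satisfies $\chi''_e(G)\in\{\Delta(G)+1,\Delta(G)+2\}$.
\end{THM}

\pf We have $\chi''_e(G)\ge\chi''(G)\ge\Delta(G)+1$. For the upper bound, apply Theorem~\ref{thm:1} with $k=\Delta(G)+2$. \qed

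\medskip

Complete graphs of even order have $\chi''(G)=\Delta(G)+2$, so the bound in both theorems is best possible.

We now outline the proof of Theorem~\ref{thm:1}. We embed $G$ in an almost regular graph $G^*$ by joining the vertices of small degree, in cyclic order, to a new dense graph. This construction was used by Shan~\cite{Shan} for the Overfull Conjecture. A total coloring of $G^*$ restricts to one of $G$, but the restriction of an equitable coloring need not be equitable. We therefore take the new graph to be \emph{bipartite}, and attach $G$ to only one of its sides. Then the number of edges of $G$ that get a color $c$ is determined by the set of vertices at which $c$ appears. This makes it possible to fix all class sizes before most edges are colored.

Apart from a few vertices, $G^*$ splits into a bounded number of expanding subgraphs, called cores. The coloring is built in five steps.

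\begin{enumerate}[Step 1.]
\item Color the few edges outside the cores, so that certain signed counts are almost the same for all colors.
\item Decide how much each core contributes to each color class, so that the totals are equitable.
\item Color the vertices in a way that is compatible with these contributions.
\item At each vertex of a core, choose a spare color that will appear neither on it nor on its edges.
\item Color the edges of the cores so that each vertex sees exactly its remaining colors.
\end{enumerate}

Step 5 uses the prescribed-palette theorem of Chen, Folz and Shan~\cite{CFS-over}. The plan of coloring the edges outside the cores first and then applying that theorem is also theirs~\cite{CFS-over,CFS-conf,CFS-total}. What is new here is the exact control of the class sizes. It comes from the bipartite extension, the counting formula~\eqref{eqn:size}, and Steps 2--4. Our proof needs $k$ to be linear in $n$, and it does not settle Conjecture~\ref{con:etcc} when $k=o(n)$.

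Section 2 contains notation and preliminary results, and Section 3 contains the proof of Theorem~\ref{thm:1}.

\section{Notation and preliminaries}

For a graph $H$ and disjoint sets $X,Y\subseteq V(H)$, let $e_H(X,Y)$ be the number of edges between $X$ and $Y$, and let $\overline X=V(H)\setminus X$. The \emph{double cover} of $H$ is the bipartite graph on two copies of $V(H)$ in which the first copy of $u$ is adjacent to the second copy of $v$ whenever $uv\in E(H)$. Edge colorings are always proper. A color \emph{covers} a vertex if it appears on an edge at that vertex. For a real number $x$, let $x^+=\max\{x,0\}$. The \emph{range} of a finite family of numbers is its maximum minus its minimum.

We write $a\ll b$ if $a$ is at most a suitably small non-decreasing function of $b$. The number $\ve$ is fixed throughout. Constants hidden in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $\ve$, and a subscript $\phi$ allows them to depend on $\phi$ as well. We omit floors and ceilings where they do not matter. We use the Chernoff--Hoeffding bounds, including those for sampling without replacement, without further comment.

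\subsection{Results on assignments}

The first lemma is proved by the exchange argument of Sauer and Spencer~\cite{SS}.

\begin{LEM}\label{lem:assign}
Let $b\ge1$, let $J$ be a graph on $m>2b$ vertices, and let $m_1,\ldots,m_k$ be integers between $0$ and $b$ with sum $m$. Suppose that some colors are forbidden at some vertices. Assume that $\Delta(J)\le m/(8b)$, that at most $m/(8b)$ colors are forbidden at each vertex, and that each color $c$ with $m_c>0$ is forbidden at no more than $m/8$ vertices. Then $J$ has a proper vertex coloring in which each $c\in[k]$ is used exactly $m_c$ times and no vertex gets a forbidden color.
\end{LEM}

\pf Among all assignments with the required multiplicities, choose one with the fewest violations, where a violation is a monochromatic edge or a vertex with a forbidden color. Suppose that a vertex $v$ of color $c$ is involved in a violation. At most $b+m/4$ vertices have a color that equals $c$, is forbidden at $v$, or appears on a neighbor of $v$. At most $m/4$ vertices have $c$ forbidden or have a neighbor of color $c$. Hence some vertex $w$ is of neither kind. Exchanging the colors of $v$ and $w$ reduces the number of violations. \qed

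\begin{LEM}\label{lem:GR}
Suppose that nonnegative integer row sums, each at most $R$, and column sums, each at most $C$, have the same total $M\ge RC$. Then there is a $0/1$ matrix with these row and column sums.
\end{LEM}

\pf Let $c_1,c_2,\ldots$ be the column sums. By the Gale--Ryser Theorem~\cite{Gale,Ryser}, it suffices to check that any $j$ row sums add up to at most $\sum_i\min\{c_i,j\}$. If $j\ge C$, this bound equals $M$. If $j<C$, it is at least $jM/C\ge jR$. \qed

\subsection{Results on edge colorings}

Given an edge coloring of a graph $\Sigma$ and a function $\sigma:V(\Sigma)\to\{-1,0,1\}$, let $\sigma[c]$ be the sum of $\sigma(v)$ over the vertices $v$ covered by the color $c$. The next lemma is close to~\cite[Lemma 2.3]{CFS-total}. We also need to control the sizes of the color classes, so we include a proof.

\begin{LEM}\label{lem:balance}
Let $\Sigma$ be a graph with $\Delta(\Sigma)<k$, and let $\sigma_1,\ldots,\sigma_N:V(\Sigma)\to\{-1,0,1\}$ have pairwise disjoint supports, where $N\ge1$. Then $\Sigma$ has an edge $k$-coloring such that, for each $i$, the numbers $\sigma_i[c]$ $(c\in[k])$ have range at most $2$, and the sizes of the color classes have range at most $2N(2N+1)$.
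\end{LEM}

\pf By Vizing's Theorem~\cite{Vizing64}, $\Sigma$ has an edge $k$-coloring. Choose one that minimizes $\sum_i\sum_c\sigma_i[c]^2$ and, subject to this, the sum of the squares of the class sizes.

Fix two colors $c,c'$, and consider the nontrivial path components of the union of their classes. Give an end $v$ of such a path that lies in the support of $\sigma_i$ the sign $\sigma_i(v)$ if $c$ covers $v$, and the sign $-\sigma_i(v)$ otherwise. The signs in this support add up to $d_i=\sigma_i[c]-\sigma_i[c']$. In each support, pair ends of opposite signs until $|d_i|$ ends of equal sign remain. The pairs link the paths into open and closed \emph{chains}. Choose the pairing with as many closed chains as possible. A chain cannot pass twice through the same support in the same direction (from $+$ to $-$, or from $-$ to $+$), since changing those two pairs would split off a closed chain. So each chain consists of at most $2N+1$ paths.

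Suppose that $|d_i|\ge3$. Exchange $c$ and $c'$ on a chain that starts at an unpaired end in the support of $\sigma_i$. Only the unpaired ends of the chain affect the numbers $d_j$. Thus $|d_i|$ decreases and no $|d_j|$ increases, which contradicts the first minimality. Hence $|d_i|\le2$ for all $i$.

It follows that at most $2N$ chains have an unpaired end in some support. Suppose that $c$ has more than $2N(2N+1)$ edges more than $c'$. Then on some other chain $c$ has between $1$ and $2N+1$ edges more than $c'$. Exchanging the colors on this chain changes no $\sigma_i[c]$ or $\sigma_i[c']$, and contradicts the second minimality. \qed

\begin{THM}[Chen, Folz and Shan {\cite[Theorem 2.3]{CFS-over}}]\label{thm:palette}
For every $b>0$ and every odd integer $L\ge3$ there exist $\eta_0>0$ and $m_0$ such that the following holds. Let $H$ be a graph. In the \emph{ordinary case}, let $m=|V(H)|$. In the \emph{bipartite case}, $H$ has specified sides $A,B$, and $m=\max\{|A|,|B|\}$. Let $k$ be a positive integer, and let $\PP(v)\subseteq[k]$ for each $v\in V(H)$. Suppose that $m\ge m_0$ and that the following hold.
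\begin{enumerate}[(i)]
\item There are at least $bm^{L-1}$ walks of length $L$ from $u$ to $v$, for all $u,v\in V(H)$ (including $u=v$) in the ordinary case, and for all $u\in A$ and $v\in B$ in the bipartite case.
\item $|\PP(v)|=d_H(v)$ and $k-|\PP(v)|\le\eta_0m$ for every $v$.
\item In the ordinary case, each color lies in an even number of the sets $\PP(v)$ and is absent from at most $\eta_0m$ of them. In the bipartite case, each color lies in equally many of these sets on $A$ and on $B$, and is absent from at most $\eta_0m$ of them on each side.
\end{enumerate}
Then $H$ has an edge $k$-coloring in which the set of colors at each vertex $v$ is exactly $\PP(v)$.
\end{THM}

We call $\PP(v)$ the \emph{palette} of $v$.

\subsection{Results on cores}

In this subsection, $n$ is large, $\ve n\le k\le2n$, and all graphs have at most $21n$ vertices and maximum degree at most $k$.

A graph $H$ is an \emph{ordinary $(\phi,\eta)$-core} if $\delta(H)\ge k-\eta n$ and its double cover $B$ satisfies
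\begin{equation}\label{eqn:cut}
e_B(Y,\overline Y)\ge\phi|Y||\overline Y|\quad\text{for every }Y\subseteq V(B).
\end{equation}
It is a \emph{bipartite $(\phi,\eta)$-core} if $\delta(H)\ge k-\eta n$, $H$ is bipartite, and $B=H$ satisfies~\eqref{eqn:cut}. A bipartite core has two \emph{sides}, which are \emph{opposite} to each other. An ordinary core has one side, its vertex set, which is opposite to itself. Every side has at least $k-\eta n$ vertices.

If $\phi,\eta\ll\ve$, the minimum degree alone gives~\eqref{eqn:cut} whenever $Y$ or $\overline Y$ has at most $k/2$ vertices. For the other cuts, the right side of~\eqref{eqn:cut} is $\Omega(\phi n^2)$. This gives the following.

\begin{OBV}\label{obv:robust}
Let $\eta\le\rho\ll\phi\ll\ve$. Let $H'$ be obtained from a $(\phi,\eta)$-core by deleting at most $\rho n$ edges at each vertex, or by adding at most $\rho n$ vertices to its sides, together with edges from them to the opposite sides. If $\delta(H')\ge k-\rho n$, then $H'$ is a $(\phi/2,\rho)$-core.
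\end{OBV}

The next two lemmas adapt~\cite[Lemma 2.1]{CFS-over} to every linear degree. A related partition for regular graphs is due to K\"uhn, Lo, Osthus and Staden~\cite{KLOS}.

\begin{LEM}\label{lem:partition}
For every $\phi_0>0$ and every function $F:(0,1)\to(0,1)$, there is a finite set $\Phi\subseteq(0,\phi_0)$ such that the following holds for large $n$. If $\delta(H)\ge k-n^{3/4}$, then for some $\phi\in\Phi$ the graph $H$ contains vertex-disjoint $(\phi,F(\phi))$-cores that cover all but at most $F(\phi)n$ vertices.
\end{LEM}

\pf A \emph{frame} is a partition of $V(H)$ into parts of size at least $k/2$, together with an involution on the set of parts. Parts that correspond under the involution are \emph{opposite}, and a part may be opposite to itself. An edge is \emph{bad} if it does not join opposite parts. A frame has at most $J=\lceil42/\ve\rceil$ parts. Choose $\theta_{J+1}\ll\ve,\phi_0$. For $j=J,\ldots,1$, choose $\theta_j>0$ so that $4\sqrt{\theta_j}\le\min\{\theta_{j+1}^2,F(\theta_{j+1}^2)\}$. Let $\Phi=\{\theta_2^2,\ldots,\theta_{J+1}^2\}$.

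The frame with one part has no bad edge. Let $j$ be largest such that some frame with $j$ parts has at most $\theta_jn^2$ bad edges, and put $\phi=\theta_{j+1}^2$. Delete the at most $2\sqrt{\theta_j}\,n$ vertices that meet more than $\sqrt{\theta_j}\,n$ bad edges, and delete all bad edges. What remains has minimum degree at least $k-4\sqrt{\theta_j}\,n$. It consists of one graph for each pair of opposite parts $S,S'$, where possibly $S=S'$. It remains to check~\eqref{eqn:cut} for each of these graphs.

Suppose that $Y$ violates~\eqref{eqn:cut}. Then $|Y|,|\overline Y|>k/2$. Write $Y_1\subseteq S$ and $Y_2\subseteq S'$ for the portions of $Y$ on the two sides of $B$. If $S\ne S'$, replace $S,S'$ by the opposite pairs $Y_1,Y_2$ and $S\setminus Y_1,S'\setminus Y_2$. If $S=S'$, replace $S$ by the opposite pair $Y_1\setminus Y_2,Y_2\setminus Y_1$ and the self-opposite parts $Y_1\cap Y_2$ and $S\setminus(Y_1\cup Y_2)$. The new partition of $V(H)$ has $O(\phi n^2)$ bad edges.

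If a new part has fewer than $k/2$ vertices, then every vertex of the opposite part meets at least $k/3$ bad edges. So the opposite part has $O(\phi n)$ vertices, and by symmetry so does the part itself. Since $|Y|,|\overline Y|>k/2$, at least four new parts have size at least $k/2$ when $S\ne S'$, and at least two do when $S=S'$. Merge the small parts into a large one. We obtain a frame with more than $j$ parts and $O(\phi n^2)\le\theta_{j+1}n^2$ bad edges, contrary to the choice of $j$. \qed

\begin{LEM}\label{lem:core-color}
Let $1/n\ll\eta\ll\phi\ll\ve$, and let $H$ be a $(\phi,\eta)$-core. For each vertex $v$, let $\PP(v)\subseteq[k]$ have size $d_H(v)$. Suppose that each color is absent from at most $\eta n$ palettes. Suppose also that each color lies in an even number of palettes if $H$ is ordinary, and in equally many palettes on the two sides if $H$ is bipartite. Then $H$ has an edge coloring with exactly these palettes.
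\end{LEM}

\pf It suffices to verify condition (i) of Theorem~\ref{thm:palette} with $b$ and $L$ depending only on $\phi$ and $\ve$. Let $B$ be as in~\eqref{eqn:cut}, and put $\psi=\phi\ve^2/8$. For a set $S$ on one side of $B$, let $S^*$ be the set of vertices with at least $\psi n/100$ neighbors in $S$. If $S$ misses fewer than $k/4$ vertices of its side, then $S^*$ is the whole other side. If $S$ misses at least $k/4$ vertices and $|S|\ge k/2$, then~\eqref{eqn:cut} applied to $S\cup S^*$ gives
\[
\psi n^2\le\sum_{v\in S^*}d_B(v)-\sum_{v\in S}d_B(v)+2\cdot21n\cdot\frac{\psi n}{100}
\le k(|S^*|-|S|)+21\eta n^2+0.42\psi n^2 .
\]
Hence $|S^*|\ge|S|+\psi n/4$. Start with $S_1=N_B(u)$, and let $S_{t+1}=S_t^*$. Every vertex of $S_t$ is reached from $u$ by at least $(\psi n/100)^{t-1}$ walks of length $t$, and $S_t$ is a whole side once $t\ge84/\psi+3$. So we may take any odd $L\ge84/\psi+3$ and $b=(\psi/2100)^{L-1}$. \qed

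\section{Proof of Theorem~\ref{thm:1}}

We restate the main theorem.

\begin{THM1}
For every $0<\ve<1$ there exists $n_0\in\mathbb N$ with the following property. If $G$ is a graph on $n\ge n_0$ vertices and $k\ge\max\{\Delta(G)+2,\ve n\}$ is an integer, then $G$ has an equitable total $k$-coloring.
\end{THM1}

\pf If $k>2\Delta(G)$, the result follows from the Hajnal--Szemer\'edi Theorem. So we may assume that $\ve n\le k\le2n$.

\subsection{Construct the graph $G^*$ and its cores}

\hl{Construction of $G^*$}
Arrange a set $D_1$ of $10n$ new vertices in a cycle. Go through the vertices $v$ of $G$, and join each one to the next $k-2-d_G(v)$ vertices of $D_1$. For some integer $\lambda\le k/10$, every vertex of $D_1$ receives $\lambda$ or $\lambda+1$ neighbors. Add a set $D_2$ of $\lfloor10n(k-\lambda)/k\rfloor$ further new vertices. Join each vertex of $D_1$ to each vertex of $D_2$ independently with probability $(k-n^{2/3})/(10n)$.

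With high probability, all degrees lie between $k-n^{3/4}$ and $k-2$, and any two vertices in the same set $D_i$ have at least $\ve^2n/20$ common neighbors. Fix such a graph $G^*$. It has at most $21n$ vertices. We call the vertices and edges of $G$ \emph{old}. Every old vertex has degree exactly $k-2$ in $G^*$ and has no neighbor in $D_2$.

\hl{Choice of the cores}
We will work with constants
\[
1/n\ll\eta\ll\gamma\ll\phi\ll\ve .
\]
Let $F$ be a function with $F(x)<x$ that is so small that $\eta=F(\phi)$ leaves room for such a $\gamma$. Apply Lemma~\ref{lem:partition} to $G^*$ with the function $F\circ F\circ F$. We obtain a number $\phi_1\ll\ve$ and disjoint $(\phi_1,\phi_4)$-cores $X_0,\ldots,X_r$ that cover all but $\phi_4n$ vertices, where $\phi_{i+1}=F(\phi_i)$ and $r=O(1)$. We use the same letter for a core and its vertex set.

A vertex of a core is joined in that core to all but $\phi_4n$ of its neighbors in $G^*$. So any two covered vertices of $D_i$ have a common neighbor in their cores, and hence lie in the same side. The covered vertices of $D_1$ and of $D_2$ lie in opposite sides. Thus all covered new vertices lie in one core, say $X_0$. Put $D_i'=D_i\cap X_0$.

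If $X_0$ is bipartite, let $T_0$ and $Q_0$ be the sets of old vertices in the sides containing $D_1'$ and $D_2'$, respectively. One of the three intervals $(\phi_{i+1}n,\phi_in)$, $i\in[3]$, contains neither $|T_0|$ nor $|Q_0|$. For this $i$, put $\phi=\phi_i$ and $\eta=\phi_{i+1}$. If $X_0$ is ordinary, take $i=1$. The cores are now $(\phi,\eta)$-cores covering all but $\eta n$ vertices, and one of the following cases occurs.

\medskip\noindent{\bf Case I. $X_0$ is ordinary.} Put $T=Q=\emptyset$.

\medskip\noindent{\bf Case II. $X_0$ is bipartite and $|T_0|\ge\phi n$.} Put $T=T_0$ and $Q=Q_0$. All neighbors in $X_0$ of a vertex of $T$ lie in $Q$, so $|Q|\ge k-\eta n$.

\medskip\noindent{\bf Case III. $X_0$ is bipartite and $|T_0|\le\eta n$.} We discard $X_0$ and no longer count it as a core. Put $T=\emptyset$. Put $Q=Q_0$ if $|Q_0|\ge\phi n$, and $Q=\emptyset$ otherwise. Every vertex of $Q$ has degree at most $2\eta n$ in $G$.

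\hl{The exceptional vertices}
Let $U$ be the set of old vertices that lie neither in a core nor in $Q$. Then $|U|\le3\eta n$. We distribute the vertices $z\in U$ by the following rules, which refer to the sides as they were before any vertex is added.
\begin{enumerate}[(U1)]
\item If $z$ has fewer than $3\gamma n$ non-neighbors in a side of some $X_i$ with $i\ge1$, add $z$ to the opposite side.
\item Otherwise, if $Q\ne\emptyset$ and $z$ has fewer than $\gamma n$ non-neighbors in $Q$, add $z$ to $T$. In Case II, also add $z$ to the side of $X_0$ that contains $T_0$.
\item Put all remaining vertices of $U$ into a set $Z$.
\end{enumerate}
From now on, a core contains all edges of $G^*$ between opposite sides. By Observation~\ref{obv:robust}, the cores are $(\phi/2,4\gamma)$-cores.

An edge is \emph{inner} if it lies in a core or joins $T$ to $Q$. The other old edges are \emph{outer}. Let $V_1$ be the set of old vertices that lie in a core or in $T$. For $v\in V_1$, let $d'(v)$ be the number of inner edges at $v$. The vertices of $G$ outside $V_1$ are those of $Z$ and, in Case III, those of $Q$.

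\subsection{Color the elements of $G$}

\step{Step 1: Color the outer edges}

Form a graph $\Sigma$ from $V(G)$ and the outer edges as follows. Attach new leaves to each $v\in V_1$ until $d_\Sigma(v)=k-2-d'(v)$. Add one more vertex $a$, joined to every vertex of $Z$. Then $\Delta(\Sigma)<k$, and
\begin{equation}\label{eqn:Sigma}
d_\Sigma(v)\le2\eta n\ \text{ for }v\in V(G)\setminus U,\qquad d_\Sigma(v)\le4\gamma n\ \text{ for old vertices $v$ in a core}.
\end{equation}
In particular, $\Sigma$ has $O(\eta n^2)$ edges.

For an old vertex $v$, put $\alpha(v)=\frac12$ if $v\in X_1\cup\dots\cup X_r$, $\alpha(v)=1$ if $v\in T$, and $\alpha(v)=0$ otherwise. Let $\sigma_0(v)=1-2\alpha(v)$ for old vertices, $\sigma_0(a)=1$, and $\sigma_0=-1$ on the added leaves. For each bipartite core $X_i$ with $i\ge1$, let $\sigma_i$ be $1$ on one side, $-1$ on the other side, and $0$ elsewhere. These functions have disjoint supports. Color the edges of $\Sigma$ by Lemma~\ref{lem:balance}. Each color covers $O(\eta n)$ vertices.

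A color is \emph{free} at an old vertex if it does not cover that vertex in $\Sigma$. Each $v\in V_1$ has exactly $d'(v)+2$ free colors. We will choose a proper vertex coloring $f$ of $G$. For $z\in Z$, let $f(z)$ be the color of the edge $az$, and call these colors \emph{$Z$-colors}. Every other vertex $v$ will get a free color $f(v)$. Each $v\in V_1$ will also get a free \emph{spare color} $h(v)\ne f(v)$, and its other $d'(v)$ free colors will form its palette $\PP(v)$. The inner edges at $v$ will receive exactly the colors of $\PP(v)$. For a set $Y$, let $f_c(Y)$ and $h_c(Y)$ be the numbers of vertices $v\in Y$ with $f(v)=c$ and $h(v)=c$, respectively.

In Cases II and III, these choices determine the class sizes. Put
\[
u_c=\sum_{v\in V(G)}\alpha(v)+\tfrac12\sigma_0[c].
\]
The numbers $u_c$ have range at most $1$, and their differences are multiples of $\frac12$. We claim that the number of elements of $G$ of color $c$ will be
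\begin{equation}\label{eqn:size}
u_c+\bigl(f_c(Q)-h_c(T)\bigr)+\frac12\sum_{i=1}^r\bigl(f_c(X_i)-h_c(X_i)\bigr).
\end{equation}

To see this, let $\kappa(v)=1$ if $c$ covers $v$ in $\Sigma$, and $\kappa(v)=0$ otherwise. The outer edges and the vertices of $Z$ of color $c$ correspond to the edges of $\Sigma$ of color $c$ that meet no added leaf. Their number is
\[
\frac12\Bigl(\kappa(a)+\sum_{v\in V(G)}\kappa(v)-\sum_{\text{added leaves }v}\kappa(v)\Bigr).
\]
Every old inner edge $vw$ has $\alpha(v)+\alpha(w)=1$, and every inner edge at an old vertex with $\alpha>0$ is old. So the number of old inner edges of color $c$ is
\[
\sum_{v\in V(G)}\alpha(v)(1-\kappa(v))-f_c(T)-h_c(T)-\frac12\sum_{i=1}^r\bigl(f_c(X_i)+h_c(X_i)\bigr).
\]
Adding these two numbers and $f_c(Q)+f_c(T)+\sum_{i\ge1}f_c(X_i)$ gives~\eqref{eqn:size}.

\step{Step 2: Decide the contributions to the color classes}

We first choose a target $q_c$ for $f_c(Q)-h_c(T)$. A \emph{swap} exchanges two colors on one path component of the union of their classes in $\Sigma$. After a swap, $u_c$, the free colors and the $Z$-colors refer to the new coloring.

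\begin{CLA}\label{claim:q}
In Cases II and III, we can choose integers $q_c=O(1)$, all nonnegative or all nonpositive, such that $\sum_cq_c=|Q|-|T|$ and the numbers $w_c=u_c+q_c$ have range at most $1$. In Case III, we may first have to make $O(\eta n)$ swaps, with each color involved in $O(1)$ of them. In that case we also choose distinct colors $f(z)$ for $z\in T$, called \emph{$T$-colors}, with the following properties.
\begin{enumerate}[(i)]
\item The color $f(z)$ is free at $z$, and it is not the color of a neighbor of $z$ in $Z$.
\item We have $q_{f(z)}\in\{0,1\}$. If $q_{f(z)}=1$, then $f(z)$ is not a $Z$-color, and $z$ has a \emph{partner}: a non-neighbor in $Q$ at which $f(z)$ is free. Different vertices have different partners.
\item If $f(z)$ is a $Z$-color, then $d_\Sigma(z)\le2\gamma n$.
\end{enumerate}
\end{CLA}

\pf Start with $q_c=0$ for all $c$. In Case II, repeatedly increase by one a $q_c$ for which $w_c$ is smallest (or, if $|Q|<|T|$, decrease by one a $q_c$ for which $w_c$ is largest) until the sum is $|Q|-|T|$. The range stays at most $1$. In Case III with $Q=\emptyset$ we have $T=\emptyset$, and there is nothing to do.

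Now consider Case III with $Q\ne\emptyset$. Here $|T|\le3\eta n<|Q|$. Each $z\in T$ has more than $|Q|-\gamma n\ge\phi n/2$ free colors. So we can start with distinct free colors $f(z)$ that are not $Z$-colors. In what follows no $q_c$ ever decreases.

Call the situation \emph{full} if at most $|Z|+|T|$ colors have $q_c=0$. Once full, it stays full. Suppose that it is full and $T\ne\emptyset$. Then $|Q|\ge\sum_cq_c\ge k-3\eta n$, while $|Q|\le k+\gamma n$ by (U2). Consequently
\begin{equation}\label{eqn:full}
\text{all but $O(\gamma n)$ colors have $q_c=1$,\quad and\quad $d_\Sigma(z)\le2\gamma n$ for every $z\in T$.}
\end{equation}
A vertex will get a partner, and a $T$-color will become a $Z$-color, only when the situation is full. This gives (iii).

While $\sum_cq_c<|Q|-|T|$, do the following. If the minimum of the numbers $w_c$ is attained by a color $c$ that is not a $T$-color, increase $q_c$ by one. Otherwise let $c=f(z)$ attain the minimum, where $z\in T$. Let $K$ be the set of colors $c'$ that are not $T$-colors and have $q_{c'}=0$. Every $c'\in K$ has $w_{c'}>w_c$. We make one of two moves.

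\medskip\noindent\emph{Move 1: $z$ has no partner, and some $c'\in K$ is not the color of a neighbor of $z$ in $Z$.}
If possible, choose such a $c'$ that is not a $Z$-color. If this is impossible, then $|K|\le|Z|$ and the situation is full. Since $q_c=q_{c'}=0$, we have $u_{c'}>u_c$. So the ends of some path in the colors $c,c'$ make a positive total contribution to $\sigma_0[c']-\sigma_0[c]$. Swap this path. Then $u_c$ increases and $u_{c'}$ decreases by the same amount, which is $\frac12$ or $1$. If it is $1$, increase $q_{c'}$ by one.

The vertex $z$ is not on the path. Indeed, $c$ is free at $z$, so $z$ could only be an end covered by $c'$. It would then contribute $-1$, and the total would not be positive. Hence $c$ is still free at $z$. Any vertex of $Z$ that now has color $c$ had color $c$ or $c'$ before, so (i) still holds. Finally, $w_c$ and $w_{c'}$ still lie between the old minimum and the old minimum plus one.

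\medskip\noindent\emph{Move 2: Move 1 does not apply.}
Then $z$ has a partner or $|K|\le|Z|$, so the situation is full. Suppose that $z$ has no partner, and let $p$ be the current number of partners. Then
\[
|Q|-|T|>\sum_cq_c\ge p+(k-|T|-|K|),
\]
so $(|Q|-p)+|K|>k$. The vertex $z$ has at least $|K|$ neighbors in $Z$ and degree less than $k$. So it has a non-neighbor in $Q$ that is not yet a partner, and we make this its partner.

In either case, by~\eqref{eqn:Sigma} and~\eqref{eqn:full}, there is a color $c''$ with $q_{c''}=1$ that is free at $z$ and at its partner and is neither a $T$-color nor a $Z$-color. Redefine $f(z)=c''$. Now $c$ is no longer a $T$-color, and we increase $q_c$ by one.

\medskip

These operations preserve (i), (ii) and the bound on the range. All values $w_c$ stay in an interval of length $O(1)$, since their mean increases by at most $|Q|/k$ in total. A color plays the role of $c$ in Move 1 only while it is one of the initial $T$-colors, and each time $w_c$ increases by at least $\frac12$. A color plays the role of $c'$ only while it lies in $K$, and each time either it leaves $K$ for good or $w_{c'}$ decreases by $\frac12$. So each color is involved in $O(1)$ swaps, and there are $O(|T|)=O(\eta n)$ swaps in all. Every other operation increases $\sum_cq_c$ by one, so the process ends.

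In both cases, the numbers $u_c$ and $w_c$ have range $O(1)$ and the numbers $q_c$ have mean $O(1)$. Thus $q_c=O(1)$. \qed

\medskip

A swap changes the sets covered by two colors, and only at two vertices. So each color still covers $O(\eta n)$ vertices. The coloring of $\Sigma$ is now final.

Next we choose a target $x_{i,c}$ for $f_c(X_i)-h_c(X_i)$. For $i\in[r]$, let $p_{i,c}\in\{0,1\}$ be the parity of the number of vertices of $X_i$ at which $c$ is free. Since $\sum_{v\in X_i}(d'(v)+2)$ is even, so is $\sum_cp_{i,c}$.

\begin{CLA}\label{claim:x}
There are integers $x_{i,c}=O(1)$, for $i\in[r]$ and $c\in[k]$, such that $x_{i,c}\le1$, $x_{i,c}\equiv p_{i,c}\pmod2$, and $\sum_cx_{i,c}=0$ for every $i$. In Cases II and III, they can be chosen so that the numbers $N_c=w_c+\frac12\sum_ix_{i,c}$ are integers with range at most $1$.
\end{CLA}

\pf In Case I, take $x_{i,c}=\pm p_{i,c}$, with equally many nonzero terms of each sign for each $i$.

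In Cases II and III, put $M_c=w_c+\frac12\sum_ip_{i,c}$. By the derivation of~\eqref{eqn:size}, $u_c$ differs by an integer from $\sum_v\alpha(v)(1-\kappa(v))$, and hence from $\frac12\sum_ip_{i,c}$. So $M_c$ is an integer. Let $s$ be the mean of the numbers $w_c$. Then $ks$ is an integer, since each $\sum_cp_{i,c}$ is even.

The numbers $w_c$ have range at most $1$, so $w_c>s-1$, and therefore $M_c\ge\lfloor s\rfloor$ for every $c$. Moreover,
\[
\sum_c\min\{M_c,\lceil s\rceil\}\ge ks .
\]
Indeed, if every $w_c$ is at most $\lceil s\rceil$, then each term is at least $w_c$. Otherwise every $w_c$ exceeds $\lceil s\rceil-1$, and each term equals $\lceil s\rceil$.

Hence there are integers $N_c\in\{\lfloor s\rfloor,\lceil s\rceil\}$ with $N_c\le M_c$ and $\sum_cN_c=ks$. The nonnegative integers $M_c-N_c$ are $O(1)$, and their sum is $\sum_i\frac12\sum_cp_{i,c}$. Choose nonnegative integers $n_{i,c}$ with $\sum_in_{i,c}=M_c-N_c$ and $\sum_cn_{i,c}=\frac12\sum_cp_{i,c}$. Then $x_{i,c}=p_{i,c}-2n_{i,c}$ is as required. \qed

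\medskip

Let $X_i$, with $i\ge1$, be a bipartite core with sides $P$ and $P'$. Let $t_c$ be the number of vertices of $P$ at which $c$ is free, minus the corresponding number for $P'$. Define the integers
\[
y_c=\tfrac12(x_{i,c}+t_c),\qquad y_c'=\tfrac12(x_{i,c}-t_c).
\]
We have $\sum_ct_c=2(|P|-|P'|)$, and this is $O(\gamma n)$ since all degrees in $X_i$ lie between $k-4\gamma n$ and $k$. Before the swaps, the numbers $t_c$ had range at most $2$. So they all lay in $\{-1,0,1\}$, or no two had opposite signs. Allowing for the swaps, we get $t_c=O(1)$ and $\sum_c|t_c|\le k+O(\gamma n)$. Since $x_{i,c}\le1$, we have $y_c\le t_c^+$ and $y_c'\le(-t_c)^+$. Therefore
\begin{equation}\label{eqn:y}
\sum_cy_c^+\le0.51k,\qquad\sum_c(y_c')^+\le0.51k,\qquad\text{and $y_c,y_c'$ are never both positive.}
\end{equation}

\step{Step 3: Color the vertices}

Call a color \emph{reserved} if it is a $Z$-color or, in Case III, a $T$-color. There are at most $3\eta n$ reserved colors. In Case III, give each partner of a vertex $z\in T$ the color $f(z)$, and choose distinct unreserved free colors $h(z)$ for the vertices $z\in T$.

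\begin{CLA}\label{claim:f}
The coloring $f$ extends to a proper vertex coloring of $G$ in which $f(v)$ is free at $v$ for all $v\notin Z$, each color is used $O_\phi(1)$ times, and the following hold for every color $c$.
\begin{enumerate}[(i)]
\item $f_c(X_i)\ge x_{i,c}$ for every ordinary core $X_i$ with $i\ge1$.
\item $f_c(P)\ge y_c$ and $f_c(P')\ge y'_c$ for every bipartite core $X_i$ with $i\ge1$ and sides $P,P'$.
\item $f_c(Q)\ge q_c$ in Case II, and $f_c(Q)=q_c+h_c(T)$ in Case III.
\end{enumerate}
\end{CLA}

\pf Call an ordinary core $X$ \emph{small} if $|X|\le1.01k$, and \emph{large} otherwise. In Case I the core $X_0$ is large. Suppose that $X$ is small and $j=|X|-k>0$. All degrees in the complement of $X$ lie between $j+1$ and $j+4\gamma n$. So the complement has a matching of size at least $|X|(j+1)/(4(j+4\gamma n))\ge2j$. Set aside $2j$ disjoint non-adjacent pairs in $X$.

\hl{The reserved colors}
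We give each reserved color $c$ to exactly one vertex of each ordinary core $X_i$ with $i\ge1$. In each bipartite core $X_i$ with $i\ge1$, we give it to $y_c^+$ vertices of $P$ and $(y_c')^+$ vertices of $P'$; by~\eqref{eqn:y}, only one side is involved. If $c$ is not a $T$-color, we also give it to $q_c^+$ vertices of $Q$ (in Cases II and III). We choose these $O(\eta n)$ vertices one at a time, outside $U$.

So far $c$ is used on at most one vertex of $Z$, at most one vertex of $T$, and at most one partner. By (U1)--(U3) and Claim~\ref{claim:q}(iii), the vertices of $Z\cup T$ of color $c$ have at least $\gamma n$ common non-neighbors outside $U$ in each set from which we must choose. Only $O(\eta n)$ of these are already colored, are covered by $c$, or are adjacent to another vertex of color $c$, by~\eqref{eqn:Sigma}. So the choices are possible. In a small core with $j\le3\eta n$, we also avoid the pairs set aside. Thus at least $j$ of these pairs remain uncolored in every small core with $j>0$. Conditions (i)--(iii) now hold for the reserved colors, which will not be used again.

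A color $c$ is \emph{admissible} at an uncolored vertex $v$ if it is unreserved, it is free at $v$, and no vertex joined to $v$ by an outer edge currently has color $c$. From now on we use only admissible colors, so only inner edges need further attention. Below, each color is used $O_\phi(1)$ times in each core and in $Q$. By~\eqref{eqn:Sigma}, at all times
\begin{equation}\label{eqn:adm}
\begin{array}{l}
\text{each uncolored vertex has $O(\gamma n)$ inadmissible colors, and}\\
\text{each unreserved color is inadmissible at $O_\phi(\gamma n)$ uncolored vertices.}
\end{array}
\end{equation}
To color a set of vertices \emph{evenly} means to give each vertex in turn, among the colors allowed for it, one that has so far been used least often on that set. If every vertex has at least $\beta n$ allowed colors, then each color is used $O(1/\beta)$ times. We treat the cores one at a time.

\hl{Bipartite cores $X_i$ with $i\ge1$}
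By~\eqref{eqn:y}, we can split the unreserved colors into sets $C$ and $C'$, each of size at least $k/3$, such that $C$ contains those with $y_c>0$ and $C'$ contains those with $y_c'>0$. Give each $c\in C$ to $y_c^+$ vertices of $P$. This can be done greedily by~\eqref{eqn:y} and~\eqref{eqn:adm}, since $|P|\ge k-4\gamma n$. Color the rest of $P$ evenly with admissible colors from $C$. Do the same for $P'$ with $C'$ and $y_c'$.

\hl{Small ordinary cores}
Let $X=X_i$, and let $\rho$ be the number of reserved colors. Split the uncolored vertices of $X$ into $(|X|-k)^+$ non-adjacent pairs and singletons. The number of these groups is $\min\{|X|,k\}-\rho$, which lies between $k-O(\gamma n)$ and $k-\rho$. Since $\sum_cx_{i,c}=0$ and $x_{i,c}=O(1)$, at most $k-\Omega(k)$ colors have $x_{i,c}=1$. Choose as many unreserved colors as there are groups, including all unreserved colors with $x_{i,c}=1$. By~\eqref{eqn:adm} and Lemma~\ref{lem:assign} with $b=1$, we can assign these colors bijectively to the groups so that every vertex gets an admissible color.

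\hl{Large ordinary cores}
Let $X=X_i$. If $i=0$, we color the new vertices too, regarding all colors as free at them, and afterwards forget their colors. We use the standard device of creating repeated colors in neighborhoods (see~\cite{MR}).

By~\eqref{eqn:cut}, applied to both copies of $S$, every $S\subseteq X$ satisfies $e_X(S,X\setminus S)\ge\phi|S||X\setminus S|$. Taking $S$ to be a closed neighborhood shows that every vertex of $X$ is an end of $\Omega(\phi n^2)$ induced paths of length two. Let $R$ be the set of vertices whose neighborhood in $X$ contains at least $\phi^2n^2$ non-adjacent pairs. Counting these paths by their middle vertices gives $|R|\ge\phi^2n$. For every $S$ with $R\subseteq S\subsetneq X$, some vertex outside $S$ has at least $\phi^3n$ neighbors in $S$. So we can order $X$, with $R$ last, so that every vertex outside $R$ has at least $\phi^3n$ later neighbors.

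By including each vertex with probability $1/200$, we find a set $X'\subseteq X$ such that $|X\setminus X'|\ge1.004k$ and every vertex outside $R$ has at least $\phi^3n/300$ later neighbors in $X'$. Next choose $\phi^4n$ disjoint pairs in $X$ at random, and keep those that are non-adjacent and uncolored. With high probability, every vertex of $R$ is adjacent to both vertices of at least $\phi^7n$ kept pairs. Give the kept pairs distinct colors, each admissible at both of its vertices. If $i\ge1$, then give each color with $x_{i,c}=1$ that is not yet used in $X$ to one vertex of $X\setminus X'$. Both operations can be done greedily by~\eqref{eqn:adm}.

Color the remaining vertices in the chosen order. When a vertex outside $R$ is reached, at least $\phi^7n$ of its neighbors in $X'$ are still uncolored. A vertex of $R$ has at least $\phi^7n$ repeated colors in its neighborhood. In both cases at least $\phi^7n/2$ admissible colors appear on no neighbor in $X$. So we can color these vertices evenly.

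\hl{The sets $T$ and $Q$ in Case II}
If $|Q|\le k+\phi n/2$, then $\sum_cq_c\le k-\phi n/2$, so at least $\phi n/2$ colors have $q_c\le0$. In this case let $C$ be a set of $\phi^2n$ unreserved colors with $q_c\le0$. Otherwise every vertex of $T$ has at least $\phi n/2$ non-neighbors in $Q$, and we let $C$ be any set of $\phi^2n$ unreserved colors.

For each $c\in C$ in turn, give $c$ to $q_c^+$ vertices of $Q$, each chosen uniformly from the uncolored vertices at which $c$ is admissible. Fix $v\in T$. Whatever the earlier choices were, the probability that no neighbor of $v$ gets $c$ in this way is at least $(\phi/3)^{q_c^+}$. So, with high probability, every $v\in T$ has $\Omega_\phi(n)$ admissible colors in $C$ that appear on none of its neighbors in $Q$. Color $T$ evenly with such colors.

Now give each unreserved color $c\notin C$ to $q_c^+$ vertices of $Q$. This can be done greedily, because $\sum_cq_c^+=(|Q|-|T|)^+\le|Q|-\phi n$. Color the rest of $Q$ evenly with admissible colors outside $C$.

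\hl{The set $Q$ in Case III}
Assume that $Q\ne\emptyset$. Each reserved color $c$ has been given to exactly $q_c$ vertices of $Q$. So the number of uncolored vertices of $Q$ equals the sum of $q_c+h_c(T)$ over the unreserved colors, and it is at least $\phi n/2$. Apply Lemma~\ref{lem:assign} to the subgraph of $G$ induced by these vertices, with these multiplicities, forbidding the inadmissible colors. \qed

\step{Step 4: Choose the spare colors}

We require the following numbers of spare colors, where $i\ge1$.
\begin{itemize}
\item For an ordinary core $X_i$: $h_c(X_i)=f_c(X_i)-x_{i,c}$.
\item For a bipartite core $X_i$ with sides $P,P'$: $h_c(P)=f_c(P')-y_c'$ and $h_c(P')=f_c(P)-y_c$.
\item For $T$ in Case II: $h_c(T)=f_c(Q)-q_c$.
\end{itemize}
By Claim~\ref{claim:f}, these numbers are nonnegative and $O_\phi(1)$. In each instance their sum over $c$ is the size of the set concerned, because $\sum_cx_{i,c}=0$, $\sum_cy_c=-\sum_cy'_c=|P|-|P'|$, and $\sum_cq_c=|Q|-|T|$.

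Each of these sets has at least $\phi n$ vertices. At a vertex $v$, forbid $f(v)$ and the colors that are not free. Then $O(\gamma n)$ colors are forbidden at each vertex, and each color is forbidden at $O(\eta n)$ vertices. So Lemma~\ref{lem:assign}, applied to an edgeless graph, gives the required spare colors. In Cases I and II, choose the spare colors of the remaining old vertices of $X_0$ evenly.

The palette $\PP(v)$ is now defined for every $v\in V_1$, and each color is absent from $O(\eta n)$ of these palettes. Moreover,
\begin{equation}\label{eqn:targets}
f_c(X_i)-h_c(X_i)=x_{i,c}\ \ (i\in[r]),\qquad\text{and in Cases II and III,}\quad f_c(Q)-h_c(T)=q_c .
\end{equation}

\step{Step 5: Color the inner edges}

\hl{The cores $X_1,\ldots,X_r$}
If $X_i$ is ordinary, the number of its palettes that contain $c$ is congruent to $p_{i,c}-f_c(X_i)-h_c(X_i)\equiv p_{i,c}-x_{i,c}\equiv0\pmod2$. If $X_i$ is bipartite, the number on $P$ minus the number on $P'$ is
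\[
t_c-\bigl(f_c(P)+h_c(P)\bigr)+\bigl(f_c(P')+h_c(P')\bigr)=t_c+y_c'-y_c=0 .
\]
So Lemma~\ref{lem:core-color} colors the edges of each of these cores with the prescribed palettes.

\hl{The edges between $T$ and $Q$ in Case III}
Take the vertices $z\in T$ in turn. The vertex $z$ has $d'(z)\ge\phi n/2$ inner edges and equally many colors in its palette. On an edge $zv$, forbid $f(v)$, the colors that are not free at $v$, and the colors already given to inner edges at $v$. Since $|T|\le3\eta n$, each edge has $O(\eta n)$ forbidden colors, and each color is forbidden on $O(\eta n)$ of the edges at $z$. By Lemma~\ref{lem:assign} with $b=1$, we can assign the colors of $\PP(z)$ bijectively to these edges.

\hl{The core $X_0$ in Cases I and II}
We first specify the number $r_c$ of old edges of $X_0$ that should get color $c$. In Case II, let $r_c$ be the number of vertices of $T$ whose palette contains $c$. In Case I, choose integers $N_c$ with range at most $1$ and sum $|V(G)|+|E(G)|$, and let $r_c$ be $N_c$ minus the number of elements of $G$ that already have color $c$. In both cases $\sum_cr_c$ is the number of old edges of $X_0$. The numbers $r_c$ have range $O(\eta n)$: in Case I, this is because each color has $\frac12|X_i|-O(\eta n)$ edges in $X_i$ for $i\ge1$, and $O(\eta n)$ other elements so far.

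Let $o_c$ be the number of old vertices of $X_0$ whose palette contains $c$, and put $g_c=o_c-2r_c$. The numbers $g_c$ have range $O(\eta n)$, and $\sum_cg_c$ is the number of edges of $X_0$ between old vertices and $D_1'$.

Delete each edge between $D_1'$ and $D_2'$ independently with probability $\sqrt\gamma$, and call the remaining graph $H$. With high probability, $k-d_H(v)=\Theta(\sqrt\gamma\,n)$ for every $v\in D_1'\cup D_2'$. By Observation~\ref{obv:robust}, $H$ is then a $(\phi/4,O(\sqrt\gamma))$-core. We choose palettes of size $d_H(v)$ for the new vertices $v$ so that, for every color $c$,
\begin{equation}\label{eqn:new}
|\{v\in D_1':c\in\PP(v)\}|-|\{v\in D_2':c\in\PP(v)\}|=g_c .
\end{equation}

To do so, first let the vertices of $D_2'$ omit consecutive intervals of colors, going cyclically through $[k]$. The numbers of omissions of any two colors then differ by at most one. Now~\eqref{eqn:new} prescribes how many vertices of $D_1'$ must omit each color. These numbers have range $O(\eta n)$, and their sum is
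\[
k|D_1'|-\sum_{v\in D_2'}d_H(v)-\sum_cg_c=\sum_{v\in D_1'}\bigl(k-d_H(v)\bigr)=\Theta(\sqrt\gamma\,n^2).
\]
So each of them is $\Theta(\sqrt\gamma\,n)$. Lemma~\ref{lem:GR} provides the sets of colors omitted on $D_1'$.

Each color is absent from $O(\sqrt\gamma\,n)$ palettes of $H$. By~\eqref{eqn:new}, the number of palettes that contain $c$ is congruent to $o_c+g_c\equiv0\pmod2$. In Case II, the number on the side $T\cup D_1'$ minus the number on the side $Q\cup D_2'$ is $r_c-(o_c-r_c)+g_c=0$. So Lemma~\ref{lem:core-color} colors the edges of $H$ with these palettes.

The edges of color $c$ in $H$ form a perfect matching of the vertices whose palette contains $c$. All neighbors of $D_2'$ lie in $D_1'$, so by~\eqref{eqn:new} exactly $g_c$ vertices of $D_1'$ are matched to old vertices. The other $o_c-g_c=2r_c$ old vertices are matched among themselves. Thus exactly $r_c$ old edges of $X_0$ get color $c$.

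\medskip

All elements of $G$ are now colored. The vertex coloring is proper. At each vertex $v$, the outer edges, the inner edges and $v$ itself have distinct colors. So we have a total $k$-coloring of $G$. Color $c$ is used on exactly $N_c$ elements of $G$. In Case I this holds by the choice of $r_c$, and in Cases II and III it follows from~\eqref{eqn:size}, \eqref{eqn:targets} and Claim~\ref{claim:x}. The numbers $N_c$ have range at most $1$, so the coloring is equitable. \qed

\end{document}
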